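\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\eb{{\bf e}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Bc{{\mathcal B}}
\def\Gc{{\mathcal G}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Quadratic Gr\"obner bases of Minkowski sums]{Quadratic Gr\"obner bases of Minkowski sums of unit simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Minkowski sum of unit simplices has a toric ideal with a squarefree quadratic initial ideal, and admits a regular unimodular flag triangulation.
This strengthens a theorem of Higashitani and Ohsugi and settles a question on transversal polymatroids left open by Conca.
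We prove the same for Cayley sums of such polytopes whose sets of summands form a chain.
The results apply to all nestohedra and to the Rees algebras of all products of monomial prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminologies}

Fix a field $K$. Write $[n]=\{1,\dots,n\}$, and let $\eb_1,\eb_2,\dots$ be the unit vectors.
For a lattice polytope $P\subset\RR^d$, not necessarily full-dimensional, the {\em toric ideal} $I_P$ is the kernel of
$$
K[x_a : a\in P\cap\ZZ^d]\longrightarrow K[z_1^{\pm1},\dots,z_d^{\pm1},s],\qquad x_a\mapsto {\bf z}^a s .
$$
The {\em image} of a monomial always refers to this map, and the quotient by $I_P$ is the {\em toric ring}.
We call $P$ {\em IDP} if, for every $k\ge1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.
We call $P$ {\em smooth} if the primitive edge vectors at each vertex form a basis of the lattice of integer vectors parallel to $P$.
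The {\em Cayley sum} of $P_1,\dots,P_r\subset\RR^n$ is
$$
P_1*\cdots*P_r={\rm conv}\big((P_1\times\{\eb_1\})\cup\dots\cup(P_r\times\{\eb_r\})\big)\subset\RR^{n+r}.
$$

A triangulation is {\em flag} if its minimal nonfaces have two elements.
If $P$ is IDP and $I_P$ has an initial ideal generated by squarefree quadratic monomials, then this initial ideal is the Stanley--Reisner ideal of a regular unimodular flag triangulation of $P$ \cite[Theorem~8.3 and Corollary~8.9]{Sturmfels}.
A quadratic Gr\"obner basis also forces the toric ring to be Koszul, which in turn forces $I_P$ to be generated by quadrics.

\subsection{Two questions on polymatroids}

The bases of a discrete polymatroid are the lattice points of its {\em base polytope}, a lattice polytope in $\RR^n_{\ge0}$ whose edges are parallel to vectors $\eb_j-\eb_k$.
The polymatroid is {\em transversal} if its bases are the vectors $\eb_{j_1}+\dots+\eb_{j_m}$ with $j_i\in S_i$, for some nonempty sets $S_1,\dots,S_m\subset[n]$.

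\begin{Question}[Herzog--Hibi \cite{HH}]\label{qHH}
Does the toric ideal of every base polytope have a quadratic Gr\"obner basis?
\end{Question}

\begin{Question}[{Conca \cite[Remark~3.9]{Conca}}]\label{qConca}
Is this true for transversal polymatroids?
\end{Question}

Question~\ref{qHH} was answered negatively in 2026, independently in \cite{BCLLM} and \cite{DFMR}: the Fano matroid is a counterexample.
For transversal polymatroids, Conca proved that the toric ring is Koszul \cite[Theorem~3.5]{Conca}.
Quadratic Gr\"obner bases were known in special cases.
These include chains $S_1\subset\dots\subset S_m$ \cite{DeNegri}, lattice path polymatroids \cite{Schweig}, and families of cyclic intervals, whose base polytopes are alcoved in the sense of \cite{LP}.

\subsection{Generalized permutohedra}

For nonempty $I\subset[n]$, let $\Delta_I={\rm conv}\{\eb_j:j\in I\}$.
Following Postnikov \cite{Postnikov}, we consider the generalized permutohedra
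$$
P_n^Y(\{y_I\})=\sum_{\emptyset\ne I\subset[n]}y_I\Delta_I,\qquad y_I\in\ZZ_{\ge0}.
$$
They are exactly the base polytopes of transversal polymatroids (see Proposition~\ref{points}).
Higashitani and Ohsugi \cite[Theorem~1.3]{HO} proved that such a polytope is IDP, and that its toric ideal has a squarefree initial ideal and quadratic generators.
The Gr\"obner basis they construct is not shown to be quadratic.
Later, Backman and Liu \cite{BL} found regular unimodular triangulations of all integral generalized permutohedra.
By the Fano example, flagness cannot be achieved in that generality.

\subsection{Results}

By an {\em exchange binomial} of a polytope in $\RR^n$ or $\RR^{n+r}$ we mean a nonzero binomial
$$
x_ax_b-x_{a+\eb_j-\eb_k}\,x_{b-\eb_j+\eb_k}\qquad(j,k\in[n])
$$
whose four subscripts are lattice points of the polytope.
In contrast to the symmetric exchange relations of \cite{HH}, no inequalities between the coordinates of $a$ and $b$ are required.
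Our first theorem answers Question~\ref{qConca}.

\begin{Theorem}\label{main}
Let $P=P_n^Y(\{y_I\})$ with all $y_I\in\ZZ_{\ge0}$.
\begin{itemize}
\item[(a)] For a suitable monomial order, $I_P$ has a Gr\"obner basis consisting of exchange binomials with squarefree initial monomials.
\item[(b)] $P$ has a regular unimodular flag triangulation.
\end{itemize}
\end{Theorem}

This implies the three assertions of Higashitani and Ohsugi, as well as Conca's Koszul property.
The order and the basis are explicit.
The conclusion extends to a class of polytopes that need not be generalized permutohedra.

\begin{Theorem}\label{cayley}
Let $P_l=P_n^Y(\{y^{(l)}_I\})$ for $l\in[r]$, with all $y_I^{(l)}\in\ZZ_{\ge0}$.
Suppose that the families
$$
\Sigma_l=\{I\subsetneq[n] : y_I^{(l)}>0\}\qquad(l\in[r])
$$
are totally ordered by inclusion, equalities being allowed.
Then {\rm (a)} and {\rm (b)} of Theorem~\ref{main} hold for $P=P_1*\cdots*P_r$.
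\end{Theorem}

The conjectures of Oda and B{\o}gvad predict that a smooth polytope is IDP and that its toric ideal is generated by quadrics.
They were verified for nestohedra in \cite{HO}.
We obtain a stronger conclusion for a larger class.

\begin{Corollary}\label{smooth}
Nestohedra, and Cayley sums of nestohedra with a common building set, are smooth polytopes satisfying {\rm (a)} and {\rm (b)} of Theorem~\ref{main}.
\end{Corollary}

Let $R=K[z_1,\dots,z_n]$ and ${\mathfrak p}_I=(z_j:j\in I)\subset R$.

\begin{Corollary}\label{rees}
Let $J_l=\prod_I{\mathfrak p}_I^{\,y_I^{(l)}}$, with exponents as in Theorem~\ref{cayley}.
Then the defining ideal of the multi-Rees algebra $R[J_1t_1,\dots,J_rt_r]$ has a squarefree quadratic initial ideal.
In particular, this holds for the Rees algebra of every product of nonzero monomial prime ideals.
\end{Corollary}

DiPasquale and Jabbar Nezhad \cite{DJ} reached the same conclusion for collections of principal $L$-Borel ideals satisfying a chordality condition.
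Up to a monomial factor, each of their ideals is a product of primes that form a chain.
In Corollary~\ref{rees}, one of the ideals may be an arbitrary product of the ${\mathfrak p}_I$.

\subsection{Organization}

Section~\ref{sec:nesto} derives the corollaries and comments on the hypotheses.
Section~\ref{sec:trees} develops our tool, which attaches a shortest path tree to each lattice point.
Theorems~\ref{main} and~\ref{cayley} are proved in Sections~\ref{sec:main} and~\ref{sec:cayley}.

\section{Nestohedra and Cayley sums}\label{sec:nesto}

We rely on the following description of lattice points.

\begin{Proposition}[{\cite[Proposition~14.12]{Postnikov}}]\label{points}
Let $S_1,\dots,S_m$ be nonempty subsets of $[n]$, not necessarily distinct.
The lattice points of $\Delta_{S_1}+\dots+\Delta_{S_m}$ are exactly the vectors $\eb_{j_1}+\dots+\eb_{j_m}$ with $j_i\in S_i$.
\end{Proposition}

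It follows that $P=P_1*\cdots*P_r$ is IDP whenever the $P_l$ are Minkowski sums of unit simplices.
Indeed, a lattice point of $kP$ has the form $(a,k_1,\dots,k_r)$ with $k_l\in\ZZ_{\ge0}$, $\sum_l k_l=k$ and $a\in\sum_l k_lP_l$.
Apply Proposition~\ref{points} to the sum of $k_l$ copies of each $P_l$, and group the unit vectors by copy.
This writes the point as a sum of $k$ lattice points of $P$.
Hence, in both theorems, (b) is a consequence of (a).

A {\em building set} is a family $\Bc$ of nonempty subsets of $[n]$ that contains all singletons and the union of any two intersecting members.
A {\em nestohedron} with building set $\Bc$ is a polytope $\sum_{I\in\Bc}y_I\Delta_I$ with positive integers $y_I$.
Graph associahedra are the best known examples.
Nestohedra are smooth \cite[Proposition~7.10]{Postnikov}.

\begin{proof}[Proof of Corollary~\ref{smooth}]
Let $P_1,\dots,P_r$ be nestohedra with the same building set.
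The families $\Sigma_l$ coincide, so Theorem~\ref{cayley} applies, and only smoothness needs to be checked.
The $P_l$ have the same normal fan.
Let $v_1,\dots,v_r$ be their vertices with a given normal cone.
The edges of $P_1*\cdots*P_r$ at $(v_l,\eb_l)$ are the edges of $P_l\times\{\eb_l\}$ at this vertex and the $r-1$ segments to the points $(v_{l'},\eb_{l'})$.
The primitive vectors of the former are a basis of the integer vectors parallel to $P_l$.
The latter project to the basis $\{\eb_{l'}-\eb_l\}_{l'\ne l}$ of $\{k\in\ZZ^r:\sum_i k_i=0\}$.
Together they form the required basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rees}]
By Proposition~\ref{points}, $J_l$ is generated by the monomials ${\bf z}^a$ with $a\in P_l\cap\ZZ^n$, and these have a common degree.
Hence the generators $z_j$ and ${\bf z}^at_l$ of the multi-Rees algebra satisfy the same relations as the generators of the toric ring of $P_1*\cdots*P_r*\Delta_{[n]}$.
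The last polytope has $\Sigma_{r+1}=\emptyset$, so Theorem~\ref{cayley} applies.
\end{proof}

\begin{Remark}
Neither the chain condition nor nonnegativity can simply be omitted.
The toric ideal of $\Delta_{\{1,2\}}*\Delta_{\{2,3\}}*\Delta_{\{1,3\}}$ is generated by a cubic \cite[Example~3.8]{Conca}.
Every matroid base polytope, including that of the Fano matroid, is a signed Minkowski sum $\sum_I y_I\Delta_I$ with $y_I\in\ZZ$ \cite{ABD}.
We make no claim about base polytopes of transversal {\em matroids}, which are the intersections $P_n^Y(\{y_I\})\cap[0,1]^n$.
\end{Remark}

\section{Shortest path trees}\label{sec:trees}

As in \cite{Conca,HO,Postnikov}, we encode the summands in a bipartite graph.
The ingredients of this section are classical.
Lemmas~\ref{shift}--\ref{flow} are forms of shortest path and transportation duality (see \cite{Schrijver}).
The resulting correspondence between lattice points and spanning trees is familiar from triangulations of root polytopes \cite{OY,Postnikov}.
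Lemma~\ref{improve} is a version of the improvement step in Howard's policy iteration \cite{Howard}.
Our observation is that this step can be carried out by a quadratic binomial.
We include all proofs.

Let $S_1,\dots,S_m$ be nonempty subsets of $[n]$, where $m\ge0$, and put $S_0=[n]$.
Let $G$ be the bipartite graph on $\{0',1',\dots,m'\}\cup[n]$ with an edge $(i,j)$ joining $i'$ and $j$ whenever $j\in S_i$.
Fix real weights $w_{ij}$ on the edges such that the alternating sum of the weights along every cycle of $G$ is nonzero.
For instance, distinct powers of $2$ will do.
The weight $w(W)$ of a multiset $W$ of edges is the sum of the weights of its members.

A {\em selection} is a tuple $u=(u_1,\dots,u_m)\in S_1\times\dots\times S_m$.
We identify it with the set of edges $\{(i,u_i):i\in[m]\}$, and put $\pi(u)=\eb_{u_1}+\dots+\eb_{u_m}$.
Let $D(u)$ be the directed graph on the vertices of $G$ with
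\begin{itemize}
\item an arc $i'\to j$ of length $w_{ij}$ for each edge $(i,j)$ of $G$, including those with $i=0$;
\item an arc $u_i\to i'$ of length $-w_{iu_i}$ for each $i\in[m]$.
\end{itemize}
Paths and cycles are always simple.
Every vertex is reachable from $0'$, no arc enters $0'$, and exactly one arc enters $i'$ for each $i\in[m]$.
We call $u$ {\em admissible} if $D(u)$ has no directed cycle of negative length.

\begin{Lemma}\label{shift}
Let $j_1\to i_1'\to j_2\to\dots\to i_p'\to j_{p+1}$ be a directed path or cycle of length $\lambda$ in $D(u)$.
Then there is a selection $\tilde u$ with
$$
\pi(\tilde u)=\pi(u)-\eb_{j_1}+\eb_{j_{p+1}},\qquad w(\tilde u)=w(u)+\lambda .
$$
In particular, a selection of least weight in a fiber of $\pi$ is admissible.
\end{Lemma}

\begin{proof}
For each $t\in[p]$, replace the entry $u_{i_t}=j_t$ by $j_{t+1}$.
\end{proof}

Let $u$ be admissible, and let $d_u(\xi)$ be the least length of a directed path from $0'$ to the vertex $\xi$ in $D(u)$.
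Then
\begin{equation}\label{ineq}
w_{ij}\ge d_u(j)-d_u(i')\quad\text{for every edge $(i,j)$ of $G$.}
\end{equation}
Let $\Gamma(u)$ be the set of edges for which equality holds.
Since $u_i\to i'$ is the only arc entering $i'$, we have $u\subset\Gamma(u)$.

\begin{Lemma}\label{tree}
Let $u$ and $v$ be admissible.
\begin{itemize}
\item[(a)] $\Gamma(u)$ is a spanning tree of $G$. For $i\in[m]$, the neighbor of $i'$ on the path to $0'$ in this tree is $u_i$.
\item[(b)] If $v\subset\Gamma(u)$ and $u\subset\Gamma(v)$, then $u=v$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Along a cycle in $\Gamma(u)$, the alternating sum of the weights would telescope to zero.
Hence $\Gamma(u)$ has no cycle.
All edges underlying a shortest path from $0'$ lie in $\Gamma(u)$, so $\Gamma(u)$ is a spanning tree.
A shortest path to $i'$ ends with the arc $u_i\to i'$, which gives the last claim.

(b) By (\ref{ineq}) and $v\subset\Gamma(u)$, each arc $\xi\to\eta$ of $D(v)$ has length at least $d_u(\eta)-d_u(\xi)$.
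Summing along shortest paths of $D(v)$ gives $d_v\ge d_u$.
By symmetry $d_u=d_v$.
Thus $\Gamma(u)=\Gamma(v)$, and $u=v$ by (a).
\end{proof}

\begin{Lemma}\label{flow}
Let $u$ and $v$ be admissible, and let $W$ and $W'$ be finite multisets of edges of $\Gamma(u)$ and $\Gamma(v)$, respectively.
If $W$ and $W'$ have the same degree at every vertex of $G$, then $W=W'$.
\end{Lemma}

\begin{proof}
The sum of $d_u(j)-d_u(i')$ over a multiset of edges depends only on its degrees.
Therefore
$$
w(W')-w(W)=\sum_{(i,j)\in W'}\big(w_{ij}-d_u(j)+d_u(i')\big),
$$
and each summand is nonnegative by (\ref{ineq}).
By symmetry we also have $w(W)\ge w(W')$.
So all summands vanish, and the edges of $W'$ lie in $\Gamma(u)$.
A multiset of edges of a given tree is determined by its degrees, as one sees by removing leaves one at a time.
\end{proof}

Put $\delta(u)=\sum_{j\in[n]}d_u(j)$ if $u$ is admissible, and $\delta(u)=-\infty$ otherwise.

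\begin{Lemma}\label{improve}
Let $u$ be admissible, and let $(i,j)$ be an edge of $G$ outside $\Gamma(u)$ with $i\ge1$.
Let $\tilde u$ be obtained from $u$ by replacing $u_i$ with $j$.
Then $\delta(\tilde u)<\delta(u)$.
\end{Lemma}

\begin{proof}
We may assume that $\tilde u$ is admissible.
The graphs $D(u)$ and $D(\tilde u)$ differ only in the arc entering $i'$.
Hence every directed path or cycle of their union $D$ lies in one of them.
So $D$ has no negative cycle, and its distance function from $0'$ is $d=\min(d_u,d_{\tilde u})$.
Since $(i,j)\notin\Gamma(u)$,
$$
d(i')\le d(j)-w_{ij}\le d_u(j)-w_{ij}<d_u(i').
$$
No shortest path from $0'$ in $D$ uses the arc $u_i\to i'$.
Otherwise its initial segment ending at $i'$ would be a path in $D(u)$ of length $d(i')<d_u(i')$.
Thus all these shortest paths lie in $D(\tilde u)$, and $d_{\tilde u}=d\le d_u$.
The inequality is strict at the vertex $u_i\in[n]$, because
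$$
d(u_i)\le d(i')+w_{iu_i}<d_u(i')+w_{iu_i}=d_u(u_i).
$$
Hence $\delta(\tilde u)<\delta(u)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We use a standard criterion.

\begin{Lemma}\label{criterion}
Fix a monomial order and a finite set $\Gc\subset I_P$ of nonzero binomials.
Let $J$ be the ideal generated by their initial monomials.
If distinct monomials outside $J$ have distinct images, then $\Gc$ is a Gr\"obner basis of $I_P$.
\end{Lemma}

\begin{proof}
The remainder of any $f\in I_P$ on division by $\Gc$ lies in $I_P$ and is a linear combination of monomials outside $J$.
Their images are linearly independent, so the remainder is zero.
\end{proof}

Listing each $I$ exactly $y_I$ times, write $P=\Delta_{S_1}+\dots+\Delta_{S_m}$.
By Proposition~\ref{points} and Lemma~\ref{shift}, every $a\in P\cap\ZZ^n$ equals $\pi(u)$ for some admissible selection $u$.
This selection is unique by Lemma~\ref{flow}.
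We denote it by $u(a)$.
By Lemma~\ref{shift} again, it is the only selection of least weight in $\pi^{-1}(a)$.

Give $x_a$ the weight $w(u(a))$.
Choose a total order $\prec$ on $P\cap\ZZ^n$ such that $a\prec b$ whenever $\delta(u(a))<\delta(u(b))$.
Compare two monomials first by degree and then by total weight.
If both agree, take the $\prec$-first point at which their exponents differ, and declare the monomial with the larger exponent to be the smaller one.
This is a weighted reverse lexicographic order, which we denote by $<$.
Call a monomial $x_ax_b$ {\em bad} if
$$
a\prec b\quad\text{and}\quad u(b)\not\subset\Gamma(u(a)).
$$
Bad monomials are squarefree. We show that they generate the initial ideal.

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec:nesto} it suffices to prove (a).
By Lemma~\ref{criterion}, this follows from the next two claims.

\smallskip
{\em Claim 1. Every bad monomial is the initial monomial of an exchange binomial.}

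Let $x_ax_b$ be bad with $a\prec b$, and put $u=u(a)$ and $v=u(b)$.
Choose $i$ with $(i,v_i)\notin\Gamma(u)$.
Interchange the $i$-th entries of $u$ and $v$ to obtain $\tilde u$ and $\tilde v$, and put
$$
\tilde a=\pi(\tilde u)=a+\eb_{v_i}-\eb_{u_i},\qquad \tilde b=\pi(\tilde v)=b-\eb_{v_i}+\eb_{u_i}.
$$
Then
$$
w(u(\tilde a))+w(u(\tilde b))\le w(\tilde u)+w(\tilde v)=w(u)+w(v).
$$
If the inequality is strict, then $x_{\tilde a}x_{\tilde b}<x_ax_b$ by weight.
Otherwise $\tilde u=u(\tilde a)$, and Lemma~\ref{improve} gives $\tilde a\prec a\prec b$.
In that case $x_{\tilde a}x_{\tilde b}<x_ax_b$ by the last rule of the order.

\smallskip
{\em Claim 2. Two monomials without bad divisors that have the same image are equal.}

They have the same degree $k$, and we use induction on $k$, the case $k=0$ being trivial.
Write them as $x_{a_1}\cdots x_{a_k}$ and $x_{b_1}\cdots x_{b_k}$, with $a_1\preceq\dots\preceq a_k$ and $b_1\preceq\dots\preceq b_k$.
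Let $W$ be the multiset union of the $u(a_t)$, and $W'$ that of the $u(b_t)$.
Since there are no bad divisors, all edges of $W$ lie in $\Gamma(u(a_1))$ and all edges of $W'$ lie in $\Gamma(u(b_1))$.

Both multisets have degree $0$ at $0'$ and degree $k$ at $1',\dots,m'$.
Their degree at $j\in[n]$ is the $j$-th coordinate of $\sum_t a_t=\sum_t b_t$.
So $W=W'$ by Lemma~\ref{flow}.
In particular, $u(b_1)\subset\Gamma(u(a_1))$ and $u(a_1)\subset\Gamma(u(b_1))$.
Lemma~\ref{tree}(b) gives $a_1=b_1$.
Cancel this variable and apply the induction hypothesis.
\end{proof}

\begin{Example}
Let $S_1=\{1,2\}$, $S_2=\{2,3\}$ and $S_3=\{1,3\}$, so that $P$ is a hexagon.
Take $w_{02}=1$, $w_{03}=2$, $w_{33}=3$, and let all other weights be $0$.
Only the selection $123$ is not admissible.
The others are listed below, where $*$ stands for either element of $S_i$.
$$
\begin{array}{c|c|c|c}
u&\pi(u)&(d_u(1),d_u(2),d_u(3))&\text{selections in }\Gamma(u)\\ \hline
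121&(2,1,0)&(0,0,0)&{*}{*}1\\
133&(1,0,2)&(-1,-1,2)&{*}3{*}\\
223&(0,2,1)&(-2,1,1)&2{*}{*}\\
131&(2,0,1)&(0,0,2)&{*}31\\
221&(1,2,0)&(0,1,1)&2{*}1\\
233&(0,1,2)&(-1,1,2)&23{*}\\
231&(1,1,1)&(0,1,2)&231
\end{array}
$$
The nine bad monomials correspond to the diagonals of the hexagon.
The triangulation consists of the six triangles around $(1,1,1)$.
\end{Example}

\begin{Remark}
Conca states Question~\ref{qConca} for the presentation with one variable $s_u$ for every selection $u$.
Identify $x_a$ with $s_{u(a)}$, and extend $<$ to an elimination order for the remaining variables.
Adding the linear binomials $s_u-s_{u(\pi(u))}$, for $u$ not admissible, gives a Gr\"obner basis of degree at most $2$ in that presentation too.
\end{Remark}

\section{Proof of Theorem \ref{cayley}}\label{sec:cayley}

We treat one copy of each proper simplex in $P_l$ as in Section~\ref{sec:main}.
The remaining copies are handled by sorting, in the spirit of \cite{Hibi} and \cite[Chapter~14]{Sturmfels}.

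After renumbering, $\Sigma_l=\{S_1,\dots,S_{m_l}\}$, where the $S_i$ are distinct and $m_1\ge\dots\ge m_r\ge0$.
With $S_0=[n]$, we can write
$$
P_l=\sum_{i=1}^{m_l}\Delta_{S_i}+\sum_{q=1}^{N_l}\Delta_{S_{\rho(l,q)}},\qquad 0\le\rho(l,q)\le m_l .
$$
Let $G_l$ be the graph of Section~\ref{sec:trees} for $S_0,\dots,S_{m_l}$.
Then $G_1\supset\dots\supset G_r$.
Fix weights on $G_1$ as before, and restrict them to each $G_l$.

A {\em core} is a pair $(l,u)$, where $u$ is a selection for $G_l$.
For such a pair, admissibility, $\Gamma(u)$ and $\delta(u)$ refer to $G_l$.
A {\em label} is a triple $U=(l,u,c)$, where $(l,u)$ is a core and $c\in\prod_{q=1}^{N_l}S_{\rho(l,q)}$.
We call $c$ the {\em tail} of $U$, and the edges $(\rho(l,q),c_q)$ its {\em tail edges}.
The entry $c_q$ is said to occupy the {\em slot} $(l,u,q)$, whose {\em index} is $\rho(l,q)$.
Assign distinct integers $\nu(l,u,q)$ to all slots, and put
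\begin{align*}
\pi(U)&=\Big(\pi(u)+\sum_q\eb_{c_q},\ \eb_l\Big),\\
w(U)&=w(u)+\sum_q w_{\rho(l,q),c_q},\\
\mu(U)&=-\sum_q\nu(l,u,q)\,c_q .
\end{align*}
By Proposition~\ref{points}, $\pi$ maps the labels onto the lattice points of $P=P_1*\cdots*P_r$.

Order the cores totally by increasing $l$, then by increasing $\delta(u)$, breaking ties arbitrarily.
Separately, order the labels totally by increasing $\sum_q c_q$, again breaking ties arbitrarily.
Take a variable $X_U$ for each label, with the same image as $x_{\pi(U)}$.
Extend $w$ and $\mu$ additively to monomials.
For distinct monomials $M$ and $M'$, we put $M<M'$ according to the first of the following rules that distinguishes them:
\begin{itemize}
\item[(O1)] $M$ has smaller degree;
\item[(O2)] $w(M)<w(M')$;
\item[(O3)] the first core with different multiplicities in $M$ and $M'$ occurs more often in $M$;
\item[(O4)] $\mu(M)<\mu(M')$;
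\item[(O5)] the first label with different multiplicities in $M$ and $M'$ occurs more often in $M$.
\end{itemize}
Each rule is invariant under multiplication by a monomial, so this is a monomial order.

Call a monomial {\em normal} if it satisfies the following conditions.
\begin{itemize}
\item[(N1)] The core of each factor is admissible.
\item[(N2)] If $(l,u)$ and $(l',v)$ are cores of factors and $(l,u)$ strictly precedes $(l',v)$, then $v\subset\Gamma(u)$.
\item[(N3)] If $(l,u)$ is the core of a factor, then every tail edge of any factor that lies in $G_l$ belongs to $\Gamma(u)$.
\item[(N4)] If tail entries $j$ and $\bar j$, of the same or different factors, occupy slots $\sigma$ and $\bar\sigma$ of the same index with $\nu(\sigma)<\nu(\bar\sigma)$, then $j\le\bar j$.
\item[(N5)] The tails of two factors with the same core are comparable componentwise.
\end{itemize}
A monomial is normal if and only if all its divisors of degree at most $2$ are normal.
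Moreover, $X_U^2$ is normal whenever $X_U$ is.

\begin{Lemma}\label{reduce}
Let $M$ be a variable or a product of two normal variables, and suppose that $M$ is not normal.
Then there is a monomial $\tilde M<M$ with the same image.
If $M=X_UX_V$, we can take $\tilde M=X_{\tilde U}X_{\tilde V}$ with $\pi(\tilde U)-\pi(U)=\eb_j-\eb_k$ for some $j,k\in[n]$.
\end{Lemma}

\begin{proof}
Consider the first condition that fails.

If it is (N1), then $M$ is a variable.
Applying Lemma~\ref{shift} to a negative cycle lowers $w$.

If it is (N2), then $l\le l'$, so the edges of $v$ lie in $G_l$.
Choose $(i,v_i)\notin\Gamma(u)$, and interchange $u_i$ and $v_i$.
The weight is unchanged.
By Lemma~\ref{improve}, the new core $(l,\tilde u)$ precedes both old cores.
So the monomial decreases by (O3).

If it is (N3), let $(i,j)$ be a tail edge in $G_l$ outside $\Gamma(u)$.
Suppose first that $i\ge1$.
Interchange $u_i$ with this tail entry $j$.
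The weight is unchanged, and by Lemma~\ref{improve} one core is replaced by an earlier one while any other core stays the same.
So the monomial decreases by (O3).
Suppose next that $i=0$, so that $d_u(j)<w_{0j}$.
Take a shortest path $0'\to j_1\to\dots\to j$ in $D(u)$.
Apply Lemma~\ref{shift} to its part from $j_1$ to $j$, and replace the tail entry $j$ by $j_1\in S_0$.
The weight changes by
$$
(d_u(j)-w_{0j_1})+(w_{0j_1}-w_{0j})<0 .
$$

If it is (N4), then $j>\bar j$. Interchange these two entries.
The weight and the cores are unchanged, and $\mu$ changes by $(\nu(\sigma)-\nu(\bar\sigma))(j-\bar j)<0$.

If it is (N5), let $c$ and $\bar c$ be the incomparable tails, with $\sum_q c_q\le\sum_q\bar c_q$.
Choose $q$ with $\bar c_q<c_q$, and interchange these two entries.
The weight, the cores and $\mu$ are unchanged.
One new label has a smaller tail sum than both old labels, so the monomial decreases by (O5).

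Each operation preserves the image.
If $M$ is a product of two normal variables, the violation involves both factors.
The operation then adds a vector $\eb_j-\eb_k$ to one of the two lattice points and subtracts it from the other.
\end{proof}

\begin{Lemma}\label{unique}
Two normal monomials with the same image are equal.
\end{Lemma}

\begin{proof}
Let $M$ and $M'$ be such monomials, of degree $k\ge1$.
The image determines the number of factors with each value of $l$.
Hence their cores, listed in weakly increasing order, have the form $(l_t,u^t)$ and $(l_t,v^t)$ for $t\in[k]$.

Let $W$ be the multiset of all edges of $u^1,\dots,u^k$ and all tail edges of $M$.
Define $W'$ from $M'$ in the same way.
All these edges lie in $G_{l_1}$.
By (N2) and (N3), those of $W$ lie in $\Gamma(u^1)$ and those of $W'$ lie in $\Gamma(v^1)$.
Both multisets have degree $\sum_t y^{(l_t)}_{S_i}$ at $i'$, and their degrees on $[n]$ are given by the image.
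Thus $W=W'$ by Lemma~\ref{flow}.

We show that $u^t=v^t$ by induction on $t$.
Assume that $u^s=v^s$ for all $s<t$.
Subtract $u^1,\dots,u^{t-1}$ from the multiset $W$, and let $T$ be the set of remaining edges that lie in $G_{l_t}$.
It consists of the edges of $u^t,\dots,u^k$ and the tail edges of $M$ in $G_{l_t}$.
By (N2) and (N3), we have $u^t\subset T\subset\Gamma(u^t)$.
The same set $T$ arises from $M'$, so $v^t\subset T\subset\Gamma(v^t)$.
Lemma~\ref{tree}(b), applied in $G_{l_t}$, gives $u^t=v^t$.

Consequently $M$ and $M'$ have the same cores and the same multiset of tail edges.
So the slots of a given index hold, altogether, the same multiset of entries in $M$ as in $M'$.
The number of entries in a slot is the multiplicity of its core.
By (N4), the entries are distributed among these slots in weakly increasing order along $\nu$.
Hence every single slot holds the same multiset in both monomials.
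Finally, by (N5), the tails with a given core form a chain.
The $s$-th tail in this chain has the $s$-th smallest entry in each slot.
Therefore $M=M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cayley}]
Again it suffices to prove (a).
For each lattice point $a$ of $P$, identify $x_a$ with the smallest variable $X_U$ such that $\pi(U)=a$.
This variable is normal by Lemma~\ref{reduce}.
Restrict the order $<$ to the monomials in the $x_a$.

Suppose that $x_ax_b$ is not normal. Then $a\ne b$.
Take $X_{\tilde U}X_{\tilde V}$ as in Lemma~\ref{reduce}, and put $\tilde a=\pi(\tilde U)$ and $\tilde b=\pi(\tilde V)$.
Then
$$
x_{\tilde a}x_{\tilde b}\le X_{\tilde U}X_{\tilde V}<x_ax_b .
$$
So $x_ax_b-x_{\tilde a}x_{\tilde b}$ is an exchange binomial with the squarefree initial monomial $x_ax_b$.
Let $\Gc$ consist of one such binomial for each product $x_ax_b$ that is not normal.
A monomial in the $x_a$ that is divisible by none of these products is normal.
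By Lemmas~\ref{unique} and~\ref{criterion}, $\Gc$ is a Gr\"obner basis of $I_P$.
\end{proof}

\end{document}
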